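\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\u{\mathfrak{u}}
\def\sp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\cT{{\cal T}}
\def\cF{{\cal F}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\def\cP{{\cal P}}
\def\half{\tfrac12}

\begin{document}
\begin{center}
{\Large\bf Paraboson wave functions for all unitary irreducible\\[2mm]
lowest weight representations of $\osp(1|2n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The unitary irreducible lowest weight representations of the Lie superalgebra $\osp(1|2n)$
describe $n$ pairs of parabosons with a possibly degenerate vacuum. They are labelled by a real
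order $p$ and a partition $\lambda$. For $\lambda=0$, the paraboson Fock space, Lievens, Stoilova
and Van der Jeugt found an explicit orthonormal realization, and they raised the problem of a
general lowest weight. We give an explicit orthonormal realization for every $n$ and every unitary
pair $(p,\lambda)$, including the continuous orders and the isolated points.
The states are square integrable functions of a triangular matrix, with components labelled by
Gelfand-Zetlin patterns and fermion occupation numbers. The position operators act by
multiplication and the momentum operators are first order differential operators. For a set of
generators, all matrix elements between the components are given by product formulas. The lowest
weight vector is a single monomial times a Gaussian. We also obtain the joint spectral
decomposition of the anticommutators of the position operators, and realizations of the
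$\sp(2n)$ components.
\end{abstract}

\section{Introduction}

Parabosons~\cite{Green} generalize the canonical oscillator in a way that goes back to
Wigner~\cite{Wigner}. For one degree of freedom there are two explicit descriptions of the states.
One is the number basis. The other is the wave representation~\cite{Yang,OK}, in which position
is a multiplication operator and momentum is a differential operator with a reflection term.
For $n$ degrees of freedom, the paraboson operators generate the Lie superalgebra
$\osp(1|2n)$~\cite{GP}. The state spaces are its unitary irreducible lowest weight representations
(unirreps) $V(p,\lambda)$, where $p$ is the order and the partition $\lambda$ describes the
$\u(n)$ multiplet of vacuum states.

The list of these unirreps is known~\cite{DZ,DS}; see also~\cite{Jak}. Explicit constructions are
much scarcer. For the Fock space $V(p)=V(p,0)$, Lievens, Stoilova and Van der Jeugt~\cite{LSV}
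obtained an orthonormal Gelfand-Zetlin (GZ) basis and all matrix elements. Polynomial bases for
$V(p)$ followed in~\cite{BDV,BV}, and extensions to other superalgebras in~\cite{SV1,SV2}.
The method of~\cite{LSV} uses the fact that $V(p)$ is multiplicity free under $\u(n)$. This fails
in general for $\lambda\neq0$, and the general lowest weight is left there as a problem.
For integer $p$, Salom~\cite{Salom} located the modules $V(p,\lambda)$ and their lowest weight
vectors inside the reducible Green ansatz. For $n=2$, degenerate vacua were treated by
Heidenreich~\cite{Heid} and by Blank and Havl\'\i\v cek~\cite{BH}, the latter with matrix
differential operators. We know of no published explicit orthonormal realization for general
$(n,p,\lambda)$.

In this paper we construct one, by generalizing the wave representation. Each unirrep is realized
on the whole of a space $L^2(\cT,\varrho\,dT)\otimes\cF$. Here $\cT$ is a set of triangular
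matrices, $\varrho$ is a monomial weight, and $\cF$ is a finite-dimensional space with an explicit
orthonormal basis. No quotient has to be taken and no Gram matrix has to be diagonalized. The
same formulas cover all unitary values of $p$, integer or not.

Several ingredients are classical. For $\sp(2n)$, models on functions of a positive matrix go back
to~\cite{VR,GK,KV}. In the vector-valued case their inner product is an operator-valued
measure~\cite{HN}, and in the scalar case the Lie algebra action is given in~\cite{HKM}.
Triangular coordinates on this cone are standard~\cite{FK}. We combine them with the orthogonal
symmetry of the Green ansatz~\cite{GM,Salom} and with the GZ formulas for $\so(p)$~\cite{GZ}.
The part of an $\so(p)$ module that we use is a multiplicity space of the kind studied
in~\cite{Molev}. Our removal of the signs from spinor GZ patterns is akin to constructions
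in~\cite{IK,Wenzl}. The new steps are to put the resulting operators in a form that makes sense for
real $p$, to find their vacuum, and to prove unitarity and completeness.

Section~2 recalls the wave representation for one paraboson and the Green ansatz. In section~3 we
define the modules $V(p,\lambda)$ and derive the necessary condition for unitarity. Section~4
illustrates the construction for $\osp(1|4)$. Section~5 treats $\osp(1|2n)$: the operators are given
in Proposition~\ref{prop-rel}, and the main result is Theorem~\ref{theo-main}. Section~6 deals with
the branching to $\sp(2n)$ and the relation with the basis of~\cite{LSV}. Section~7 contains some
remarks, and the $\so(p)$ formulas are collected in an appendix.

\section{The paraboson wave representation}

Throughout, we write the paraboson operators as
\begin{equation}
b_j^\pm=\tfrac1{\sqrt2}\,(Q_j\mp D_j).
\label{bQD}
\end{equation}
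Thus $Q_j$ is a position operator and $P_j=-iD_j$ is a momentum operator.

Take first $n=1$. Let $c,c^\dagger$ be a fermion pair acting on $\C^2$, with empty state $|0)$, and
let $\gamma=c+c^\dagger$. The Fock space of order $p>0$ is realized in
$L^2(\R_+,t^{p-1}dt)\otimes\C^2$ by
\begin{equation}
Q=\gamma\,t,\qquad D=\gamma\,\partial_t+\frac{p-1}{t}\,c,
\label{n1}
\end{equation}
with vacuum $e^{-t^2/2}|0)$. If the two components are read as the even and odd parts of a
function on $\R$, this is the realization of~\cite{Yang,OK}, and $D$ is the rank one Dunkl
operator.

For $n$ pairs the defining relations are
\begin{equation}
[\{b_j^\xi,b_k^\eta\},b_l^\epsilon]=(\epsilon-\xi)\delta_{jl}b_k^\eta+(\epsilon-\eta)\delta_{kl}b_j^\xi
\qquad(\xi,\eta,\epsilon=\pm),
\label{triple}
\end{equation}
with star conditions $(b_j^\pm)^\dagger=b_j^\mp$. For a positive integer $p$, the Green ansatz in
the form of~\cite{GM} solves~\eqref{triple} by
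\begin{equation}
\hat Q_j=\sum_a\gamma_a\,x_{aj},\qquad \hat D_j=\sum_a\gamma_a\,\frac{\partial}{\partial x_{aj}},
\qquad \{\gamma_a,\gamma_b\}=2\delta_{ab}.
\label{green}
\end{equation}
These operators act on functions of a real $p\times n$ matrix $X=(x_{aj})$ with values in any
module of the Clifford algebra. They satisfy
\begin{equation}
\{\hat Q_i,\hat D_j\}=2\sum_a x_{ai}\frac{\partial}{\partial x_{aj}}+p\,\delta_{ij}.
\label{greenL}
\end{equation}
This representation is reducible in general, and it has no meaning when $p$ is not an integer.
For $n=1$, both defects are removed by passing to the radial variable, which gives~\eqref{n1}.
We shall carry out the corresponding reduction for every $n$ and every vacuum.

\section{The Lie superalgebra $\osp(1|2n)$}

By~\cite{GP}, the odd generators $b_j^\pm$ and the relations~\eqref{triple} define $\osp(1|2n)$.
The elements $E_{ij}=\half\{b_i^+,b_j^-\}$ span the subalgebra $\u(n)$, and the $h_j=E_{jj}$ span a
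Cartan subalgebra. A lowest weight vector is a weight vector annihilated by all $b_j^-$ and all
$E_{ij}$ with $i>j$.

In a unirrep, such a vector generates a finite-dimensional $\u(n)$ module. Its weight can therefore
be written uniquely as
\begin{equation}
(\tfrac p2+\nu_1,\ldots,\tfrac p2+\nu_n),\qquad \nu_a=\lambda_{n+1-a},
\label{lw}
\end{equation}
with $p$ real and $\lambda$ a partition of length $\ell=\ell(\lambda)<n$. Let $V_\lambda$ be this
$\u(n)$ module, with the $b_j^-$ acting as zero. Let $\overline V(p,\lambda)$ be the $\osp(1|2n)$
module induced from it, and $V(p,\lambda)$ its irreducible quotient. We label a $\u(n)$ component
by the partition $\kappa$ if its highest weight is $(\kappa_i+\frac p2)_i$. The
Poincar\'e-Birkhoff-Witt (PBW) theorem and Littlewood's identity give, as in~\cite{LSV},
\begin{equation}
\mathop{\rm char}\overline V(p,\lambda)
=\frac{(x_1\cdots x_n)^{p/2}\,s_\lambda(x)}{\prod_i(1-x_i)\prod_{j<k}(1-x_jx_k)}
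=(x_1\cdots x_n)^{p/2}\,s_\lambda(x)\sum_\kappa s_\kappa(x).
\label{char}
\end{equation}

A second basis of the even subalgebra $\sp(2n)$ is given by
\[
Y_{ij}=\half\{Q_i,Q_j\},\qquad L_{ij}+\tfrac p2\delta_{ij}=\half\{Q_i,D_j\},\qquad
\Delta_{ij}=\half\{D_i,D_j\}.
\]
It follows from~\eqref{triple} that the $L_{ij}$ satisfy the standard $\gl(n)$ relations, and that
\begin{equation}
[L_{ij},Q_k]=\delta_{jk}Q_i,\qquad [L_{ij},D_k]=-\delta_{ik}D_j,\qquad [Y_{ij},Q_k]=0.
\label{LQD}
\end{equation}
In particular $D_{k+1}=[D_k,L_{k,k+1}]$. So $\osp(1|2n)$ is generated by the $Q_j$, $D_1$ and the
$L_{k,k+1}$.

The next statement is part of the known classification~\cite{DS}. We include a short proof.

\begin{prop}\label{prop-nec}
If $V(p,\lambda)$ is unitary and is not the trivial module $V(0,0)$, then
\begin{equation}
p>n-1+\ell,\qquad\hbox{or}\qquad p\hbox{ is a positive integer with }p\geq2\ell.
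\label{U}
\end{equation}
\end{prop}

\begin{proof}
For $0\le r\le n-\ell$, the partition $(\lambda_1,\ldots,\lambda_\ell,1^r)$ occurs exactly once
in~\eqref{char}. Let $W_r$ be this component of $\overline V(p,\lambda)$. All components are
labelled by partitions containing $\lambda$. Hence, by Pieri's rule, $b_j^-W_r\subset W_{r-1}$ and
$\{b_i^-,b_j^-\}W_r=0$. The quadratic Casimir operator is
\[
\sum_{i,j}E_{ij}E_{ji}-n\sum_jE_{jj}-\tfrac14\sum_{i,j}\{b_i^+,b_j^+\}\{b_i^-,b_j^-\}-\sum_jb_j^+b_j^- .
\]
On a $\u(n)$ component of highest weight $\Lambda$, the first two terms give
$\sum_i\Lambda_i(\Lambda_i+1-2i)$. Comparing $W_r$ with $W_0$, we find that $\sum_jb_j^+b_j^-$ acts
on $W_r$ as
\[
\sum_{i=\ell+1}^{\ell+r}(p+2-2i)=r(p-2\ell-r+1).
\]
If $W_{n-\ell}$ survives in $V(p,\lambda)$, this number is nonnegative for $r=n-\ell$, so
$p\ge n-1+\ell$. In case of equality, $p$ is an integer and $p\ge2\ell$. Otherwise let $W_r$ be the
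first component lying in the maximal submodule. As $W_{r-1}$ meets that submodule trivially,
$b_j^-W_r=0$ for all $j$. Hence $p=2\ell+r-1$.
\end{proof}

From now on we assume~\eqref{U}. In both cases $p\ge2\ell$.

\section{Wave representations of $\osp(1|4)$}

We first display the result for $n=2$, $\lambda=(s,0)$ and $p>1$. All formulas of this section are
special cases of those proved in section~5.

For integer $p$, the two columns of $X$ can be rotated into a fixed plane, where they have
coordinates $(x,y)$ and $(0,z)$ with $x,z>0$. This leads to the measure
$x^{p-2}z^{p-1}\,dx\,dy\,dz$, which makes sense for real $p>1$. The wave functions have components
$|m;\sigma)$. Here $\sigma$ is a state of two fermion modes $c_1,c_2$, and $m=0,\ldots,s$. At the
endpoint $p=2$ only $m=0$ is kept. Put $\gamma_a=c_a+c_a^\dagger$, $\eta_a=i(c_a^\dagger-c_a)$, and
\begin{align*}
A(m)&=\frac{\sqrt{(s-m)(s+m+p-1)(m+1)(m+p-2)}}{2m+p-1},\\
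C(m)&=\frac12\cdot\frac{2s+p-1}{2m+p-1}\cdot\frac{p-3}{2m+p-3},
\end{align*}
where the last fraction is $1$ for $m=0$. Define
\begin{align*}
J|m;\sigma)&=A(m)|m+1;\sigma)-A(m-1)|m-1;\sigma)
+\bigl(C(m)\eta_1\eta_2+\half\gamma_1\gamma_2\bigr)|m;\sigma),\\
K_1&=(m+p-2)c_1-m\,c_1^\dagger,\qquad K_2=[K_1,J]+\gamma_1J .
\end{align*}
The generators are then
\begin{align*}
Q_1&=\gamma_1x+\gamma_2y,& D_1&=\gamma_1\partial_x+\gamma_2\partial_y+\frac1xK_1,\\
Q_2&=\gamma_2z,& D_2&=\gamma_2\partial_z+\frac1z\bigl(K_2+\gamma_1(x\partial_y-y\partial_x)\bigr)-\frac y{xz}K_1 .
\end{align*}

For $v=|0;0)$ one has $K_1v=0$ and $Jv=A(0)|1;0)-\frac s{p-1}\gamma_1\gamma_2v$. It follows that
$K_2v=-s\gamma_2v$. So $D_1$ and $D_2$ annihilate $z^sv$, and the lowest weight vector is
\[
\Omega=z^s\,w\,v,\qquad w=e^{-(x^2+y^2+z^2)/2}.
\]
The unitarity conditions are visible in these formulas. For $s\ge1$, the coefficient $A(0)$ is real
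only when $p\ge2$. For $s=0$, the measure is locally finite only when $p>1$.

As a check, take $s=0$. Then $b_1^+b_2^+\Omega=2(\gamma_1\gamma_2xz+yz)\Omega$ and
$\{b_1^+,b_2^+\}\Omega=4yz\,\Omega$. In the normalized state $\Omega$, the variables $x^2,y^2,z^2$
are independent, with means $\frac{p-1}2,\frac12,\frac p2$. The Gram matrix of the two vectors
therefore has entries $p^2$, $2p$ and $4p$, as found algebraically in~\cite[section~4]{LSV}.

\section{Wave representations of $\osp(1|2n)$}

Put
\[
N_k=p-n+k,\qquad I=\{a\in\{1,\ldots,n\}: N_a>0\}=\{a_0,\ldots,n\}.
\]
If $p>n-1$ then $a_0=1$. Otherwise $p$ is an integer, $a_0=n-p+1$ and $N_{a_0}=1$.
Note that $\nu_a=0$ for $a\le a_0$.

The continuous variables form the set $\cT$ of real matrices $T=(t_{aj})$, with $a\in I$ and
$1\le j\le n$, such that $t_{aj}=0$ for $j>a$ and $t_{aa}>0$. We write
$\partial_{aj}=\partial/\partial t_{aj}$, and $(\tau_{jb})$ for the inverse of the square block
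$(t_{aj})_{a,j\in I}$. Also let
\begin{equation}
\varrho(T)=\prod_{a\in I}t_{aa}^{N_a-1},\qquad w(T)=\exp\Bigl(-\half\sum_{a,j}t_{aj}^2\Bigr).
\end{equation}

The discrete variables are GZ patterns. A \emph{pattern} $m$ is a sequence of partitions
$[m]^k=(m_{1k},m_{2k},\ldots)$, padded with zeros, for $a_0-1\le k\le n$. It must satisfy
$[m]^{a_0-1}=0$, $[m]^n=\lambda$ and
\begin{equation}
m_{i,k+1}\ge m_{ik}\ge m_{i+1,k+1},\qquad 2\ell([m]^k)<N_k+1 .
\label{between}
\end{equation}
For $p>n-1+\ell$ the last condition is automatic, and we obtain all $\u(n)$ GZ patterns with top
row $\lambda$. Let $\cP$ be the space with orthonormal basis $|m)$. Let $\Lambda$ be the Fock space
of fermion modes $c_a$, $a\in I$, and put
\[
\cF=\cP\otimes\Lambda,\qquad \gamma_a=c_a+c_a^\dagger,\qquad \eta_a=i(c_a^\dagger-c_a).
\]
We write $|m;0)$ for $|m)$ tensored with the empty fermion state.

Set $l_{ik}=m_{ik}-i+\half(N_k+1)$, and let $m+e_{jk}$ denote $m$ with $m_{jk}$ increased by one.
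For $a_0\le k<n$, and with $u=l_{jk}+\half$, define
\begin{align}
A_{jk}(m)&=\left(\frac{(l_{j,k+1}^2-u^2)(u^2-l_{j,k-1}^2)}{4u^2}
\mathop{{\prod}'}_{i\ne j}\frac{l_{i,k+1}^2-u^2}{(l_{ik}+\frac12)^2-u^2}
\mathop{{\prod}''}_{i\ne j}\frac{l_{i,k-1}^2-u^2}{(l_{ik}-\frac12)^2-u^2}\right)^{1/2},
\label{A}\\
C_k(m)&=\frac12\mathop{{\prod}'}_i\frac{l_{i,k+1}}{l_{ik}+\frac12}\;
\mathop{{\prod}''}_i\frac{l_{i,k-1}}{l_{ik}-\frac12}.
\label{C}
\end{align}
Here $\prod'$ runs over the $i$ with $m_{i,k+1}\ne m_{ik}$, and $\prod''$ over the $i$ with
$m_{i,k-1}\ne m_{ik}$. In other words, fractions with identical numerator and denominator are left
out. The coefficient $A_{jk}(m)$ is used only when $m$ and $m+e_{jk}$ are both patterns.

By~\eqref{between}, the denominators in~\eqref{C} are positive. Moreover $A_{jk}(m)>0$. To see this,
write each factor $x^2-u^2$ as $(x-u)(x+u)$. The length condition gives $u>\frac12$ and
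$x>-\frac12$, so $x+u>0$. The differences $x-u$ are integers independent of $p$. By betweenness
for $m$ and $m+e_{jk}$, the first fraction is positive. In each other fraction, the two differences
are both positive if $i<j$ and both negative if $i>j$.

Let $S_k|m)=\sum_jA_{jk}(m)|m+e_{jk})$, and let $C_k$ be the diagonal operator~\eqref{C}. On $\cF$
we define
\begin{align}
J_k&=S_k-S_k^\dagger+C_k\,\eta_k\eta_{k+1}+\half\gamma_k\gamma_{k+1},\label{J}\\
K_{a_0}&=(m_{1a_0}+N_{a_0}-1)\,c_{a_0}-m_{1a_0}\,c_{a_0}^\dagger,\qquad
K_{k+1}=[K_k,J_k]+\gamma_kJ_k .\label{K}
\end{align}
Each $J_k$ is anti-Hermitian, and $[J_k,\gamma_k]=-\gamma_{k+1}$. Finally, for $a<b$ in $I$, put
$\theta_{ab}=\sum_{i=1}^a(t_{ai}\partial_{bi}-t_{bi}\partial_{ai})$. In the following formulas
$a$ and $b$ run over $I$.

\begin{prop}\label{prop-rel}
On smooth functions $\cT\to\cF$, define
\begin{align}
Q_j&=\sum_{a\ge j}\gamma_a\,t_{aj},\label{Q}\\
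D_j&=\sum_{a\ge j}\gamma_a\,\partial_{aj}
+\sum_{b\le j}\tau_{jb}\Bigl(K_b+\sum_{a<b}\gamma_a\theta_{ab}\Bigr).\label{D}
\end{align}
Then the operators~\eqref{bQD} satisfy the triple relations~\eqref{triple}. Moreover
$Y_{ij}=(T^tT)_{ij}$ and
\begin{align}
L_{ij}&=\sum_{a\ge i}t_{ai}\partial_{aj}\qquad(i\ge j),\label{Llow}\\
L_{k,k+1}&=\sum_{a>k}t_{ak}\partial_{a,k+1}+\frac{t_{kk}}{t_{k+1,k+1}}\,(J_k+\theta_{k,k+1}),\label{Lup}
\end{align}
where the last term is absent for $k<a_0$. One also has
\begin{equation}
\{K_b,\gamma_b\}=N_b-1,\qquad \{K_b,\gamma_a\}=0\quad(a>b).
\label{Kg}
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $p$ is an integer. Number the rows of $X$ by $\hat I=\{n-p+1,\ldots,n\}$.
Build a space $U$ and operators $J_k$ exactly as above, with $\hat I$ in place of $I$.
In the appendix we show that $e_{k,k+1}-e_{k+1,k}\mapsto J_k-\half\gamma_k\gamma_{k+1}$ defines a
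representation of $\so(p)$ on $U$. It commutes with the $\gamma_a$. Adding the spinor
representation, we see that the $J_k$ also define a representation of $\so(p)$. Let $J_{ab}$
represent $e_{ab}-e_{ba}$. Then $[J_{ab},\gamma_b]=\gamma_a$, $[J_{ab},\gamma_a]=-\gamma_b$, and
$J_{ab}$ commutes with the other $\gamma$'s. Consequently the operators
\[
\hat K_b=\sum_{a\in\hat I,\ a<b}\gamma_aJ_{ab}
\]
satisfy~\eqref{Kg} and the recursion in~\eqref{K}.

\emph{Step 1: $\hat K_b$ restricts to $K_b$.} If $p\le n$, then $U=\cF$ and
$\hat K_{a_0}=0=K_{a_0}$. If $p>n$, identify $\cF$ with the subspace of $U$ where all pattern rows
and all modes of index $\le0$ are empty. We claim that $\cF$ consists of the vectors $v$ that have
the first mode $n-p+1$ empty and satisfy $J_kv=0$ for all $k<0$.

Row $n-p+1$ is always empty. Suppose that the rows and modes of index $\le k$ are empty in $v$.
The part of $J_kv$ in which row $k$ is still empty is
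\[
c_k^\dagger\bigl((\half+C_k)c_{k+1}+(\half-C_k)c_{k+1}^\dagger\bigr)v,\qquad
C_k=\half+\frac{m_{1,k+1}}{N_k}.
\]
It vanishes exactly when row $k+1$ and mode $k+1$ are empty too, and in that case $J_kv=0$.
The claim follows by induction on $k$.

The operator $\hat K_1$ commutes with the subalgebra $\so(p-n)$ generated by the $J_k$, $k<0$. It
also commutes with the parity of the first mode. So it preserves $\cF$. Its $N_0=p-n$ terms are
conjugate under the corresponding rotations, which fix $\cF$ pointwise. With $\Pi$ the orthogonal
projection on $\cF$, we get $\hat K_1=N_0\Pi\gamma_0J_0\Pi$ on $\cF$. Since $\gamma_0\eta_0=i$ on
$\cF$, this equals
\[
N_0\bigl(iC_0\eta_1+\half\gamma_1\bigr)=(m_{11}+\half N_0)(c_1-c_1^\dagger)+\half N_0\gamma_1=K_1 .
\]
Hence $\hat K_b=K_b$ on $\cF$ for all $b\in I$.

\emph{Step 2: reduction of the Green ansatz.} Call a $U$-valued function $F(X)$ equivariant if
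\begin{equation}
J_{ab}F=\sum_j\Bigl(x_{bj}\frac{\partial}{\partial x_{aj}}-x_{aj}\frac{\partial}{\partial x_{bj}}\Bigr)F
\qquad(a,b\in\hat I).
\label{equi}
\end{equation}
The operators~\eqref{green} preserve this condition. View $\cT$ as a set of $p\times n$ matrices, by
adding zero rows if $p>n$. By Gram-Schmidt orthogonalization, every $X$ near a given point of $\cT$
is uniquely of the form $e^ZT$, with $T\in\cT$ and $Z$ small in a fixed complement of the
stabilizer. This stabilizer is $\so(p-n)$, or $0$ if $p\le n$, and it annihilates $\cF$. So every
smooth $f:\cT\to\cF$ extends locally to an equivariant function, by $F(e^ZT)=e^Zf(T)$.

At $X=T$, and for $a<b$ with $b\in I$, condition~\eqref{equi} reads
\[
\sum_{j\in I,\ a<j\le b}t_{bj}\frac{\partial F}{\partial x_{aj}}=(J_{ab}+\theta_{ab})f,
\]
with $\theta_{ab}=0$ for $a\le0$. This triangular system determines the derivatives transverse to
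$\cT$:
\[
\frac{\partial F}{\partial x_{aj}}=\sum_{b\in I,\ a<b\le j}\tau_{jb}(J_{ab}+\theta_{ab})f\qquad(a<j).
\]
Substituting in~\eqref{green}, we find that $\hat Q_jF$ and $\hat D_jF$ restrict to $Q_jf$ and
$D_jf$. These again take values in $\cF$, so the triple relations are inherited. The same
substitution in~\eqref{greenL} gives~\eqref{Llow} and~\eqref{Lup}. The formula for $Y_{ij}$ is
immediate from~\eqref{Q}.

\emph{Step 3: real $p$.} Fix $n$ and $\lambda$, and let $p$ range over $(n-1+\ell,\infty)$. Then
$\cT$ and $\cF$ do not depend on $p$. On this interval $C_k(m)$ is a regular rational function of
$p$, and $A_{jk}(m)^2$ is a positive rational function with a finite positive limit at infinity.
So the entries of $J_k$ and $K_b$ are real analytic in $p$ and meromorphic at $p=\infty$.
Each asserted identity amounts to finitely many polynomial equations in $p$ and these entries.
The equations hold at all integers of the interval, and these accumulate at infinity. Hence they
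hold for all large $p$, and by analyticity on the whole interval.
\end{proof}

Next we look for the vacuum. Call a pattern \emph{$b$-reduced} if, for every $k<b$, row $k$ is row
$k+1$ with its first entry deleted. Every pattern is $a_0$-reduced. There is a unique $n$-reduced
pattern $m^0$. It has $m^0_{1k}=\nu_k$, and it satisfies~\eqref{between} because $p\ge2\ell$.

Suppose that $m$ is $(k+1)$-reduced. Then rows $k\pm1$ force all entries of row $k$ except $m_{1k}$,
which is at its lower bound. Changing $m_{1k}$ leaves the pattern $k$-reduced. Furthermore, factor
$i+1$ of $\prod'$ in~\eqref{C} cancels factor $i$ of $\prod''$, so that
\begin{equation}
C_k(m)=\frac{2m_{1,k+1}+N_k}{2(2m_{1k}+N_k)}.
\label{Cred}
\end{equation}

\begin{lemm}\label{lem-red}
{\rm(a)} If $m$ is $b$-reduced, then $K_b|m;0)=-m_{1b}\,\gamma_b|m;0)$.\\
{\rm(b)} A subspace of $\cF$ that contains $|m^0;0)$ and is invariant under all $\gamma_a$ and $J_k$
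equals $\cF$.
\end{lemm}

\begin{proof}
(a) For $b=a_0$ this is~\eqref{K}. Assume it for $b=k$. By~\eqref{Kg}, every $k$-reduced $m$ then
satisfies
\begin{equation}
K_k\gamma_k\gamma_{k+1}|m;0)=(m_{1k}+N_k-1)\,\gamma_{k+1}|m;0).
\label{Kgg}
\end{equation}
Now let $m$ be $(k+1)$-reduced, and put $v=|m;0)$, $\mu=m_{1k}$ and $\alpha=m_{1,k+1}$. Since
$\eta_k\eta_{k+1}v=-\gamma_k\gamma_{k+1}v$, formula~\eqref{Cred} gives
\[
J_kv=v'+\frac{\mu-\alpha}{2\mu+N_k}\,\gamma_k\gamma_{k+1}v ,
\]
where $v'$ is zero or a multiple of $|m+e_{1k};0)$. The recursion~\eqref{K} and the induction
hypothesis yield
\[
K_{k+1}v=\bigl(K_k+(\mu+1)\gamma_k\bigr)J_kv-\mu\gamma_{k+1}v .
\]
The operator in brackets annihilates $v'$. By~\eqref{Kgg} it sends $\gamma_k\gamma_{k+1}v$ to
$(2\mu+N_k)\gamma_{k+1}v$. Thus $K_{k+1}v=-\alpha\gamma_{k+1}v$.

(b) We first show that the common kernel of the $S_k^\dagger$ in $\cP$ is spanned by $|m^0)$.
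Let $v$ be a combination of $k$-reduced patterns with $S_k^\dagger v=0$. A $k$-reduced $m$ can be
recovered from any $m-e_{jk}$: row $k-1$ gives $m_{2k},m_{3k},\ldots$, and the sum of row $k$ then
gives $m_{1k}$. So no cancellation occurs in $S_k^\dagger v$. As the $A_{jk}$ are positive, no entry
of row $k$ can be lowered in any pattern occurring in $v$. This means
$m_{jk}=\max(m_{j+1,k+1},m_{j,k-1})$, which equals $m_{j+1,k+1}$ because $m_{j,k-1}=m_{j+1,k}$.
So these patterns are $(k+1)$-reduced, and induction on $k$ proves the assertion.

Grade $\cP$ by the sum of all entries. Taking orthogonal complements, we see that $|m^0)$ spans the
lowest degree and that $\cP_{d+1}=\sum_kS_k\cP_d$ from there on. The $\gamma_a$ generate $\Lambda$
from the empty state, so the given subspace contains $|m^0)\otimes\Lambda$. Since $J_k$ equals $S_k$
plus terms that do not raise the degree, it contains every $\cP_d\otimes\Lambda$, by induction on
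$d$.
\end{proof}

Let $B$ be the group of real lower triangular $n\times n$ matrices with positive diagonal. It acts
transitively on $\cT$ by right multiplication, and~\eqref{Llow} is the infinitesimal action. As base
point we take $T_0$, formed by the rows $a\in I$ of the unit matrix.

\begin{prop}\label{prop-vac}
The function
\begin{equation}
f_0(T)=\prod_{a\in I}t_{aa}^{\nu_a}\;|m^0;0)
\label{f0}
\end{equation}
is annihilated by all $D_j$. Under the $L_{ij}$ it generates an irreducible finite-dimensional
$\gl(n)$ module $\cE_0$ with lowest weight $\nu$. The elements of $\cE_0$ are polynomials in $T$, and
are annihilated by all $D_j$.
\end{prop}

\begin{proof}
Consider any function $g=\prod_at_{aa}^{\kappa_a}\,\zeta$ with $\zeta\in\cF$. We have
$\theta_{ab}\,g=-\kappa_at_{ba}t_{aa}^{-1}g$ and $\sum_{a\le b\le j}\tau_{jb}t_{ba}=\delta_{ja}$.
Therefore
\begin{equation}
D_jg=\prod_at_{aa}^{\kappa_a}\;\sum_{b\le j}\tau_{jb}\,(K_b+\kappa_b\gamma_b)\,\zeta .
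\label{Dmon}
\end{equation}
Lemma~\ref{lem-red}(a) now gives $D_jf_0=0$. By~\eqref{LQD}, the $D_j$ annihilate all of $\cE_0$.
By~\eqref{Llow}, $f_0$ is a lowest weight vector of weight $\nu$ for the $L_{ij}$.

For finite dimensionality and irreducibility it suffices~\cite[\S21.4]{Hum} to prove that
\[
g=L_{k,k+1}^{\,\nu_{k+1}-\nu_k+1}f_0
\]
vanishes for each $k$. If $k<a_0$, then $\nu_{k+1}=0$, so $f_0$ does not depend on column $k+1$ and
$g=0$.

Let $k\ge a_0$. By the $\gl(n)$ relations, $g$ is annihilated by the $L_{ij}$ with $i>j$, and its
weight $\kappa$ has $\kappa_k=\nu_{k+1}+1$. Since $B$ is transitive,
$g=\prod_at_{aa}^{\kappa_a}\zeta$ for some $\zeta$. From $D_kg=0$ and~\eqref{Dmon} at $T_0$ we get
\[
(\gamma_kK_k+\nu_{k+1}+1)\,\zeta=0 .
\]
On the other hand, \eqref{Lup} shows that $\zeta$ is a polynomial in $J_k$ applied to $|m^0;0)$.
So $\zeta$ is a combination of vectors $|m;0)$ and $\gamma_k\gamma_{k+1}|m;0)$, where $m$ differs
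from $m^0$ at most in the entry $m_{1k}\le\nu_{k+1}$. By Lemma~\ref{lem-red}(a) and~\eqref{Kgg},
these are eigenvectors of $\gamma_kK_k$, with eigenvalues $-m_{1k}$ and $m_{1k}+N_k-1$. Both exceed
$-\nu_{k+1}-1$. Hence $\zeta=0$.

Thus $\cE_0$ carries the polynomial representation $\rho$ of $GL(n)$ labelled by $\lambda$.
Given $T$, let $h\in B$ be $T$ completed by rows of the unit matrix. Then
$f(T)=f(T_0h)=(\rho(h)f)(T_0)$ for $f\in\cE_0$, and this is polynomial in $T$.
\end{proof}

Define
\[
\cE=\mathop{\rm span}\{Q_{j_1}\cdots Q_{j_r}f:\ r\ge0,\ f\in\cE_0\},\qquad
\cD=w\,\cE,\qquad \Omega=w\,f_0 .
\]
The space $\cE$ consists of polynomials. It is invariant under the $L_{ij}$ by~\eqref{LQD}. It is
invariant under the $D_j$ because $\{Q_i,D_j\}=2L_{ij}+p\delta_{ij}$ and $D_j\cE_0=0$. Since
$\theta_{ab}w=0$, we have $w^{-1}D_jw=D_j-Q_j$, and so
\begin{equation}
w^{-1}b_j^-w=\tfrac1{\sqrt2}D_j,\qquad w^{-1}E_{ij}w=L_{ij}+\tfrac p2\delta_{ij}-\half\Delta_{ij}.
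\label{conj}
\end{equation}
It follows that $\Omega$ is a lowest weight vector of weight~\eqref{lw}, and that $\cD$ is the
$\osp(1|2n)$ module it generates. As $N_a>0$ for $a\in I$, this module lies in the Hilbert space
\begin{equation}
H(p,\lambda)=L^2(\cT,\varrho\,dT)\otimes\cF .
\end{equation}

\begin{prop}\label{prop-star}
On $\cD$, the operators $b_j^+$ and $b_j^-$ are mutually adjoint for the inner product of
$H(p,\lambda)$.
\end{prop}

\begin{proof}
The $Q_j$ are clearly symmetric. Since $D_{k+1}=[D_k,L_{k,k+1}]$, it suffices to show that $D_1$ and
the $L_{k,k+1}$ are skew-symmetric.

The boundary terms will be controlled by a parity property. Let $R_a$ act on $\cF$ as $(-1)^d$,
where $d=c_a^\dagger c_a+\sum_i(m_{ia}-m_{i,a-1})$. It anticommutes with $\gamma_a$, $J_{a-1}$ and
$J_a$, and commutes with the other $\gamma$'s and $J$'s. Let $r_a$ reverse the sign of row $a$ of
$T$. The map $f\mapsto R_af(r_aT)$ fixes $f_0$ and commutes with~\eqref{Q} and~\eqref{Lup}. Hence
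every $\varphi\in\cD$, being a polynomial times $w$, satisfies
\begin{equation}
\varphi(r_aT)=R_a\varphi(T).
\label{parity}
\end{equation}
Take $\varphi,\psi\in\cD$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $\cF$.

If $a_0>1$, then $D_1=\sum_a\gamma_a\partial_{a1}$ involves no diagonal variable, and it is
skew-symmetric. If $a_0=1$, then $K_1+K_1^\dagger=(N_1-1)\gamma_1$, and therefore
\[
\varrho\,\bigl(\langle D_1\varphi,\psi\rangle+\langle\varphi,D_1\psi\rangle\bigr)
=\sum_a\partial_{a1}\bigl(\varrho\,\langle\varphi,\gamma_a\psi\rangle\bigr).
\]
By~\eqref{parity}, $\langle\varphi,\gamma_1\psi\rangle$ is odd in $t_{11}$. So the boundary term at
$t_{11}=\varepsilon$ is $O(\varepsilon^{N_1})$, and it tends to zero.

Next, $L_{k,k+1}$ is the sum of a real vector field $V$ and an anti-Hermitian matrix function.
Let $k\ge a_0$. Only two terms of $V$ contribute to its divergence with respect to $\varrho$, namely
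$t_{k+1,k}\partial_{k+1,k+1}$ and $-(t_{kk}t_{k+1,k}/t_{k+1,k+1})\partial_{kk}$. They give
\[
\bigl((N_{k+1}-1)-N_k\bigr)\frac{t_{k+1,k}}{t_{k+1,k+1}}=0 .
\]
The fluxes of $\varrho\langle\varphi,\psi\rangle V$ through $t_{kk}=\varepsilon$ and through
$t_{k+1,k+1}=\varepsilon$ are both $O(\varepsilon^{N_k})$. So $L_{k,k+1}$ is skew-symmetric.

For $k<a_0$ we have $V=\sum_at_{ak}\partial_{a,k+1}$. Its divergence is zero, because $\varrho$ does
not depend on column $k+1$. A boundary occurs only if $k+1=a_0$. There the flux density
$\varrho\,t_{a_0k}\langle\varphi,\psi\rangle$ is odd under $r_{a_0}$, so its integral vanishes.
\end{proof}

It remains to show that $\cD$ fills out $H(p,\lambda)$. We prove a slightly more general statement,
for use in section~6.

\begin{lemm}\label{lem-dense}
Let $\cE'\subset\cE$ be a subspace invariant under all $Y_{ij}$ and $L_{ij}$. Then
$\cF'=\{f(T):f\in\cE'\}$ is independent of $T$ and invariant under the $J_k$. Moreover $w\cE'$ is
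dense in $L^2(\cT,\varrho\,dT)\otimes\cF'$.
\end{lemm}

\begin{proof}
The operators~\eqref{Llow} preserve degrees of polynomials. So they integrate to the action of $B$
on $\cE'$, and transitivity shows that $\cF'$ is independent of $T$. The derivatives of any
$f\in\cE'$ then take values in $\cF'$. Now~\eqref{Lup} gives $J_k\cF'\subset\cF'$.

Let $\varphi\in L^2(\cT,\varrho\,dT)\otimes\cF'$ be orthogonal to $w\cE'$, and take $f\in\cE'$.
The map $T\mapsto Y=T^tT$ is injective on $\cT$, by uniqueness of the Cholesky factorization. Push
the complex measure $\langle\varphi,f\rangle\,w\varrho\,dT$ forward by this map. All moments of the
image vanish, since $\cE'$ is invariant under multiplication by the $Y_{ij}$. By the Cauchy-Schwarz
inequality, $e^{{\rm tr}\,Y/4}$ is integrable against its total variation. So its Fourier transform
is real analytic with zero Taylor series, and the measure is zero. Thus $\langle\varphi,f\rangle=0$
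almost everywhere. Letting $f$ run through a countable basis of $\cE'$, we obtain $\varphi=0$.
\end{proof}

For $\cE'=\cE$, the space $\cF'$ contains $|m^0;0)$. It is also invariant under the matrices
$Q_j(T)$ for all $T$, and hence under the $\gamma_a$. By Lemma~\ref{lem-red}(b), $\cF'=\cF$.
We arrive at the main result.

\begin{theo}\label{theo-main}
Let $\lambda$ be a partition of length $\ell<n$, and let $(p,\lambda)\ne(0,0)$. The $\osp(1|2n)$
module $V(p,\lambda)$ is a unirrep if and only if $p>n-1+\ell$, or $p$ is a positive integer with
$p\ge2\ell$. In every such case the following holds.
\begin{enumerate}
\item[\rm(i)] The Hilbert space completion of $V(p,\lambda)$ is
$H(p,\lambda)=L^2(\cT,\varrho\,dT)\otimes\cF$. The module itself is the subspace $\cD$, whose
elements are polynomials times $w$.
\item[\rm(ii)] The generators act by $b_j^\pm=(Q_j\mp D_j)/\sqrt2$, with $Q_j$ and $D_j$ given
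by~\eqref{Q}--\eqref{D}, and with matrix elements determined by~\eqref{A}--\eqref{K}.
\item[\rm(iii)] The lowest weight vector is
\[
\Omega(T)=\prod_{a\in I}t_{aa}^{\lambda_{n+1-a}}\;e^{-{\rm tr}(T^tT)/2}\;|m^0;0).
\]
\item[\rm(iv)] The position and momentum operators $Q_j$ and $P_j=-iD_j$ are essentially
self-adjoint on $\cD$.
\end{enumerate}
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{prop-nec}. Under~\eqref{U}, $\cD$ is a lowest weight module of
weight~\eqref{lw}, and it is unitary by Proposition~\ref{prop-star}. A proper submodule does not
contain the lowest weight, so it is orthogonal to $\Omega$. It is then orthogonal to the module
$\cD$ generated by $\Omega$, and hence it is zero. Thus $\cD\cong V(p,\lambda)$, and density was
shown above.

Finally, $\|b_j^+v\|^2+\|b_j^-v\|^2=2(v,h_jv)$. So $b_j^\pm$ has norm $O(\sqrt{r+1})$ on the span of
the states with at most $r$ creation operators. Every vector of $\cD$ is therefore analytic for
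$Q_j$ and $P_j$, and Nelson's theorem~\cite{Nelson} gives~(iv).
\end{proof}

The unitarity condition agrees with the list in~\cite{DS}; the new content of the theorem is the
realization. For $n=1$ it reduces to~\eqref{n1}. The realization also diagonalizes the commuting
operators $Y_{ij}$.

\begin{coro}
The joint spectrum of the operators $\half\{Q_i,Q_j\}$ in $H(p,\lambda)$ is the set of real positive
semidefinite $n\times n$ matrices of rank at most $|I|$. The spectral multiplicity is uniform, and
equals $2^{|I|}$ times the number of patterns~\eqref{between}. For $p>n-1+\ell$ it is
$2^n\dim V_\lambda$, and $V(p,\lambda)=\overline V(p,\lambda)$ has character~\eqref{char}.
\end{coro}

\begin{proof}
The operators act by multiplication by $T^tT$. The map $T\mapsto T^tT$ is injective, and its image
is dense in the stated set. This proves the assertions on the spectrum.

By the PBW theorem, $\overline V(p,\lambda)$ is a free $\C[Y]$-module on the $2^n\dim V_\lambda$
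vectors $Q_1^{\epsilon_1}\cdots Q_n^{\epsilon_n}v$. Here $\epsilon_j\in\{0,1\}$ and $v$ runs through
a basis of $V_\lambda$. The values of their images span $\cF$ at each $T$. For $p>n-1+\ell$ their
number equals $\dim\cF$, so these values are linearly independent. Hence
$\overline V(p,\lambda)\to\cD$ is injective.
\end{proof}

\section{Branching to $\sp(2n)$ and wave functions for $V(p)$}

Being unitary with finite-dimensional weight spaces, $V(p,\lambda)$ is an orthogonal sum of
irreducible $\sp(2n)$ modules. Let $w\cE'$ be one of them. Since $w^{-1}L_{ij}w=L_{ij}-Y_{ij}$, the
space $\cE'$ satisfies the hypothesis of Lemma~\ref{lem-dense}. So the branching takes place
entirely in the discrete labels.

\begin{prop}
There is an orthogonal decomposition $\cF=\bigoplus_r\cF_r$ into subspaces invariant under the
$J_k$, such that the spaces $L^2(\cT,\varrho\,dT)\otimes\cF_r$ are the completions of the
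irreducible $\sp(2n)$ components of $V(p,\lambda)$.
\end{prop}

For the Fock space $V(p)$ this decomposition can be written down. There is only one pattern, so
$\cF=\Lambda$, $S_k=0$ and $C_k=\half$. With $n_b=\sum_{a<b}c_a^\dagger c_a$, the
formulas~\eqref{J}--\eqref{K} give
\begin{equation}
J_k=c_k^\dagger c_{k+1}-c_{k+1}^\dagger c_k,\qquad K_b=(N_b-1-n_b)\,c_b+n_b\,c_b^\dagger .
\end{equation}
The algebra $\sp(2n)$ is generated by the $Y_{ij}$, the operators~\eqref{Llow}--\eqref{Lup}, and
\[
D_1^2=\sum_a\partial_{a1}^2+(N_1-1)\Bigl(\frac{\partial_{11}}{t_{11}}-\frac{c_1^\dagger c_1}{t_{11}^2}\Bigr),
\]
where the last term is absent if $a_0>1$. All of these preserve the number of fermions.

Furthermore, $\cE$ is spanned over $\C[Y]$ by the antisymmetrized products of $k$ operators $Q_j$
applied to $f_0$. Such a product has exactly $k$ fermions. So $\cD$ splits into $|I|+1$ nonzero
$\sp(2n)$ submodules. By~\cite[section~6]{LSV}, $V(p)$ has exactly $|I|+1$ irreducible components
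$V(p,k)$, where $V(p,k)$ contains the $\u(n)$ component $(1^k)$. The submodules are therefore
irreducible.

To identify them, and to connect with the basis of~\cite{LSV}, let $\mu$ be a partition with at most
$|I|$ parts. Let $|\sigma)$ be the fermion state in which mode $a$ is occupied exactly when
$\mu_{n+1-a}$ is odd. Put $\Delta=\sum_jD_j^2$, which lowers degrees on $\cE$ by two.

\begin{prop}
The lowest weight GZ vector of the $\u(n)$ component $\mu$ of $V(p)$ is, up to normalization,
\begin{equation}
\psi_\mu=w\;e^{-\Delta/4}\Bigl(\prod_{a\in I}t_{aa}^{\mu_{n+1-a}}\;|\sigma)\Bigr).
\end{equation}
The completion of $V(p,k)$ is $L^2(\cT,\varrho\,dT)\otimes\Lambda^k$, where $\Lambda^k$ is the space
of states with $k$ fermions.
\end{prop}

\begin{proof}
The antisymmetrized product of $Q_r,\ldots,Q_n$, for $r\in I$, is a nonzero multiple of
$\gamma_r\cdots\gamma_n\,t_{rr}\cdots t_{nn}$. Multiplying such factors shows that the monomial in
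brackets lies in $\cE$. By~\eqref{Llow}, it is a lowest weight vector for the $L_{ij}$, of weight
$(\mu_n,\ldots,\mu_1)$.

Since $[\Delta,L_{ij}]=2\Delta_{ij}$ and $[\Delta,\Delta_{ij}]=0$, formula~\eqref{conj} shows that
the bijection $we^{-\Delta/4}:\cE\to\cD$ intertwines $L_{ij}+\frac p2\delta_{ij}$ with $E_{ij}$.
This proves the first assertion, because $V(p)$ is multiplicity free under $\u(n)$. For $\mu=(1^k)$
the function $\psi_\mu$ takes values in $\Lambda^k$, which proves the second.
\end{proof}

\section{Conclusions and remarks}

We have realized every nontrivial unitary irreducible lowest weight representation of $\osp(1|2n)$
on an explicit Hilbert space, with explicit generators and an explicit vacuum. This extends the
construction of paraboson state spaces in~\cite{LSV} from the lowest weights
$(\frac p2,\ldots,\frac p2)$ to all unitary lowest weights. The missing label problem for
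$\osp(1|2n)\supset\u(n)$ is avoided by diagonalizing the operators $\{Q_i,Q_j\}$. The states are then
labelled without multiplicity by $T$, a GZ pattern and the fermion occupation numbers.

The labels $T$ are continuous, as in any position representation. For $\lambda\ne0$ we have not
given a discrete orthonormal basis of weight vectors. Inner products of weight vectors are, however,
integrals of polynomials against $w^2\varrho$, and thus finite sums of products of gamma functions.

Formulas~\eqref{Q}--\eqref{D} can be viewed as a Green ansatz that is irreducible and valid for real
order. The number of continuous variables is at most $n(n+1)/2$, however large $p$ is. The order
enters only through the weight $\varrho$ and the finite matrices $J_k$ and $K_b$.

It would be interesting to extend the construction to the mixed parastatistics superalgebras
$\osp(2m+1|2n)$ of~\cite{SV1}.

\appendix
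\section{Appendix}

Let $p$ be a positive integer with $p\ge2\ell$. We show that the operators
\begin{equation}
S_k-S_k^\dagger+C_k\,\eta_k\eta_{k+1}\qquad(n-p<k<n)
\label{goal}
\end{equation}
represent the generators $e_{k,k+1}-e_{k+1,k}$ of $\so(p)$, as used in Proposition~\ref{prop-rel}.
The case $p=1$ is empty.

Let $W$ be the $\so(p)$ module with highest weight
$(\lambda_1+\half,\ldots,\lambda_{\lfloor p/2\rfloor}+\half)$. For even $p$, add to it the module
obtained by changing the sign of the last entry. In a GZ pattern for $W$, the row for $\so(N_k)$ has
$\lfloor N_k/2\rfloor$ entries $m_{ik}+\half$, except that the last entry carries a sign
$\epsilon_k$ when $N_k$ is even and positive. Put $\epsilon_{n-p}=1$. The signs are unrestricted,
and the conditions on the $m_{ik}$ are exactly~\eqref{between}. Thus $W$ is the tensor product of
the pattern space and a space of signs.

We use the classical formulas of~\cite{GZ}; they are the case $q=1$ of~\cite[(8)--(12)]{IK}.
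Changing the sign of all generators is an automorphism of $\so(p)$, so the convention for that sign
is immaterial. With $N=N_k$, the $k$th generator acts in the orthonormal GZ basis as
$I_k=G_k-G_k^\dagger+Z_k$. The operator $G_k$ is a sum over $j$ of terms that raise entry $j$ of row
$k$ by one, with coefficient
\begin{equation}
\left|\frac{\prod_{i\le(N+1)/2}(l_{i,k+1}^2-u^2)\;\prod_{i\le(N-1)/2}(l_{i,k-1}^2-u^2)}
{\chi\,\prod_{i\le N/2,\ i\ne j}\bigl((l_{ik}+\frac12)^2-u^2\bigr)\bigl((l_{ik}-\frac12)^2-u^2\bigr)}\right|^{1/2}.
\label{GZa}
\end{equation}
Here $u$ is $N/2-j$ plus the mean of the old and new signed entries. The factor $\chi$ is $4$ for
even $N$ and $u^2(4u^2-1)$ for odd $N$. The diagonal term is $Z_k=0$ for even $N$, and for odd $N$ it
is
\begin{equation}
Z_k=\sqrt{-1}\;\epsilon_{k-1}\epsilon_{k+1}\,
\frac{\prod_{i\le(N+1)/2}l_{i,k+1}\;\prod_{i\le(N-1)/2}l_{i,k-1}}{\prod_{i\le(N-1)/2}(l_{ik}^2-\frac14)} .
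\label{GZc}
\end{equation}
We compare these with~\eqref{A} and~\eqref{C}, where only the indices $i\le\lceil N/2\rceil$
contribute.

Let $N=2s-1$. Then $l_{sk}+\half=\half$ and $m_{s,k-1}=m_{sk}=0$. The index $i=s$ contributes the
denominator $\frac14-u^2$ to~\eqref{A} and the denominator $\frac12$ to~\eqref{C}. So~\eqref{GZa}
equals $A_{jk}(m)$, and
\[
I_k=S_k-S_k^\dagger+C_k\Gamma_k,\qquad \Gamma_k=\sqrt{-1}\;\epsilon_{k-1}\epsilon_{k+1}.
\]

Let $N=2s$. Then $l_{s,k-1}=0$, which cancels the $u^2$ in the denominator of~\eqref{A}. So
\eqref{GZa} again equals $A_{jk}(m)$ for steps that do not change $\epsilon_k$. When
$\epsilon_k=-1$, raising the last signed entry lowers $m_{sk}$. Hence the $j=s$ part of
$S_k-S_k^\dagger$ appears multiplied by $\epsilon_k$.

For even $N$ there is one further step, from $-\half$ to $\half$. It occurs when $m_{sk}=0$ and has
$u=0$. In that case $l_{sk}+\half=1$, and~\eqref{GZa} equals $C_k(m)$. When $m_{sk}>0$, we have
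$C_k(m)=0$, because of the factor $l_{s,k-1}$. So this step and its adjoint contribute
$C_k\Gamma_k$, where $\Gamma_k$ acts on $\epsilon_k$ by $|-)\mapsto|+)$ and $|+)\mapsto-|-)$.

Now multiply each basis vector by $\prod\epsilon_k^{\,m_{N_k/2,\,k}}$, the product being over the
rows with $N_k$ even and positive. This removes the extra factors $\epsilon_k$ and changes nothing
else. For all $k$ we then have
\[
I_k=S_k-S_k^\dagger+C_k\Gamma_k .
\]
The $\Gamma_k$ act only on the signs, and they satisfy
\[
\Gamma_k^2=-1,\qquad \Gamma_k\Gamma_{k+1}=-\Gamma_{k+1}\Gamma_k,\qquad
\Gamma_k\Gamma_{k'}=\Gamma_{k'}\Gamma_k\quad(|k-k'|>1).
\]
Their $2^{p-1}$ ordered monomials are, up to phases, distinct tensor products of Pauli matrices, so
they are linearly independent. The algebra generated by the $\Gamma_k$ is therefore the universal
algebra with these relations. The elements $\eta_k\eta_{k+1}$ satisfy the same relations, so
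$\Gamma_k\mapsto\eta_k\eta_{k+1}$ is an algebra homomorphism. Applying it to the $I_k$
gives~\eqref{goal}.

\end{document}
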